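\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dq}{\overline{\partial}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Adjunction by Lagrange interpolation]
{Adjunction for the Grauert--Riemenschneider canonical sheaf by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the adjunction formula of Ruppenthal, Samuelsson Kalm and Wulcan for the
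Grauert--Riemenschneider canonical sheaf of a singular hypersurface $V=\{f=0\}$ in a complex manifold.
Forms are extended from $V$ by Lagrange interpolation, and their restrictions to $V$ are estimated by the mean value
inequality on discs. These two steps give both the exact sequence and the fact that the ideal in it is
the multiplier ideal sheaf of $\log(|f|+|df|^2)$. The proof uses no embedded resolution, no vanishing theorem
and no $\dq$-estimate.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth hypersurface, the holomorphic forms of top degree are locally the residues of ambient forms with a simple pole.
This is the classical adjunction formula. On a singular hypersurface a residue need not be square-integrable,
so it need not be a section of the canonical sheaf of Grauert and Riemenschneider \cite{GR}.
Ruppenthal, Samuelsson Kalm and Wulcan \cite{RSW} showed that adjunction is restored by inserting a multiplier ideal sheaf,
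and they based their study of $L^2$-extension on this result. The purpose of this paper is to prove their theorem by two estimates in one complex variable.

\medskip
We begin with the statement. Let $M$ be a complex manifold of dimension $n$, let $\iota\colon V\hookrightarrow M$ be a reduced
hypersurface, and put $V^*=\Reg V$. The letter $f$ always denotes a local generator of the ideal sheaf of $V$.
We regard sections $\eta$ of $\K_M\otimes\OO(V)$ as meromorphic $n$-forms with at most a simple pole along $V$.
The adjunction map sends $\eta$ to the holomorphic $(n-1)$-form $\Psi(\eta)$ on $V^*$ determined by
\begin{equation}\label{eq:psi}
f\eta=df\wedge\Psi(\eta)\quad\text{at the points of }V^*.
\end{equation}
Let $\K_V$ be the Grauert--Riemenschneider canonical sheaf. Its sections are the holomorphic $(n-1)$-forms on $V^*$
that are square-integrable near each point of $V$.

The following is \cite[Theorem~1.1]{RSW}, together with an explicit weight.

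\begin{thm}\label{thm:main}
There is a unique ideal sheaf $\J(V)\subset\OO_M$ for which the inclusion and the map \eqref{eq:psi} form an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\K_M\longrightarrow\K_M\otimes\OO(V)\otimes\J(V)\overset{\Psi}{\longrightarrow}\iota_*\K_V\longrightarrow0.
\end{equation}
It is a multiplier ideal sheaf, and its zero set lies in $\Sing V$. More precisely, for any $N\geq2$ it is locally the multiplier
ideal sheaf of the plurisubharmonic function
\begin{equation}\label{eq:weight}
\varphi=\log\big(|f|+|df|^N\big).
\end{equation}
\end{thm}

Here $M$ need not be compact or algebraic, and $V$ need not be normal or irreducible.
On a first reading one may take $N=2$.

In algebraic geometry $\J(V)$ is called the adjoint ideal, and \eqref{eq:seq} is found in work of Ein and Lazarsfeld
\cite[Proposition~3.1]{EL}; see also \cite[\S9.3.E]{La} and, for the classical adjunction conditions, \cite{MT}.
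Lazarsfeld and Lee \cite[Proposition~2.5]{LL} observed that the adjoint ideal is a multiplier ideal.
The route taken in \cite{EL}, \cite{LL} and \cite{RSW} is to choose an embedded resolution $\pi\colon(V',M')\to(V,M)$ with normal crossings,
to push down the adjunction sequence of $V'$ using the vanishing theorem $R^1\pi_*\K_{M'}=0$, and to build a weight
from generators of a direct image sheaf. There is also an analytic theory of adjoint ideals, in which surjectivity comes from the Ohsawa--Takegoshi theorem;
see \cite{G}, \cite{Li}, \cite{KS}. The weight \eqref{eq:weight} is known as well: Cluckers, Koll\'ar and Musta\c{t}\u{a}
\cite[Theorem~1.3]{CKM}, see also \cite{CM}, showed by means of arc spaces that on a smooth algebraic variety the adjoint ideal is the multiplier ideal of
$(f)+J_f^2$, where $J_f$ is the Jacobian ideal.

Our contribution is the proof. Write $f=\prod_j(w-w_j(z))$ as a Weierstrass polynomial. If a section $u$ of $\K_V$ equals $u_j(z)\,dz$ on the
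sheet $w=w_j(z)$, we extend it by
\begin{equation}\label{eq:idea}
\eta=\sum_j\frac{u_j(z)}{w-w_j(z)}\,dw\wedge dz .
\end{equation}
This is Lagrange's interpolation formula. Its use on branched coverings is classical: it is the standard way to see that $\partial f/\partial w$ is a
universal denominator, and it is closely tied to the description of the dualizing sheaf by traces, cf.\ \cite{Ba}, \cite{HP}.
What we add is a pair of weighted estimates. The first shows that the weight $e^{-2\varphi}$ controls the $L^2$-norm of the residue.
The second shows that \eqref{eq:idea} has finite weighted norm. The only tools are Weierstrass preparation, Taylor's formula,
the mean value inequality and Riemann's removable singularity theorem. A resolution of $V$ itself is part of the definition of $\K_V$, here as in \cite{RSW}.
We use it through Lemma~\ref{lem:log}, and it need not be embedded or have normal crossings.

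\medskip
As in \cite[Theorems~1.2 and~1.3]{RSW}, one obtains a comparison with Grothendieck's dualizing sheaf $\omega_V$.

\begin{cor}\label{cor:gro}
We have $\K_V=\J(V)\cdot\omega_V\subset\omega_V$. Equality holds if and only if $\J(V)=\OO_M$, that is, if and only if
$(|f|+|df|^2)^{-2}$ is locally integrable. For normal $V$, this means that $V$ has at worst canonical singularities.
\end{cor}

The freedom in the choice of $N$ also makes it easy to recover the behaviour of \eqref{eq:seq} under an embedded resolution
$\pi\colon(V',M')\to(V,M)$. Put
\[
\A=\K_M\otimes\OO(V)\otimes\J(V),\qquad \A'=\K_{M'}\otimes\OO(V'),
\]
and let $\Psi'$ be the adjunction map of the smooth hypersurface $V'$.

\begin{cor}\label{cor:inv}
Pull-back of forms is an isomorphism $\A\to\pi_*\A'$. For every holomorphic line bundle $F\to M$ and every $q\geq0$ there is a commutative diagram
\[
\begin{CD}
H^q(M,\A\otimes F) @>{\Psi}>> H^q(V,\K_V\otimes F)\\
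@V{\pi^*}V{\cong}V @V{\pi^*}V{\cong}V\\
H^q(M',\A'\otimes\pi^*F) @>{\Psi'}>> H^q(V',\K_{V'}\otimes\pi^*F).
\end{CD}
\]
\end{cor}

The diagram is the version in sheaf cohomology of \cite[Theorem~1.6]{RSW}, and it is the only place where we use a vanishing theorem.
We do not revisit the passage to $L^2$-Dolbeault cohomology or the extension results that \cite{RSW} draws from it.

\medskip
Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:adj} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:gro}.
Corollary~\ref{cor:inv} is proved in Section~\ref{sec:inv}, and Section~\ref{sec:ex} gives three examples.

\section{Some preliminaries}\label{sec:prel}

We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ independent of the points involved, and $A\sim B$ if also $B\lesssim A$.
Lebesgue measure is denoted by $d\lambda$. For a form of top degree $u=g\,dz_1\wedge\dots\wedge dz_k$ on a complex manifold, $|u|^2$ denotes the measure
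$|g|^2d\lambda(z)$. It does not depend on the coordinates, so no Hermitian metric is needed to speak of square-integrability.
We use Riemann's theorem in its $L^2$-form: a holomorphic function on the complement of a nowhere dense analytic subset of a manifold extends holomorphically
if it is square-integrable near each point of that subset.

\subsection{The Grauert--Riemenschneider canonical sheaf}

By definition, $\K_V=\rho_*\K_{\widetilde V}$, where $\rho\colon\widetilde V\to V$ is any resolution of singularities;
see \cite{GR} and \cite[Section~2.2]{RSW}. By a change of variables and Riemann's theorem on $\widetilde V$, this is the sheaf of square-integrable forms
described in the introduction.

\begin{lem}\label{lem:log}
Let $u$ be a section of $\K_V$ over an open set $U\subset V$, and let $g$ be a holomorphic function on $U$ with nowhere dense zero set.
Then for every compact $K\subset U$,
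\[
\int_{K\cap V^*}\big(1+\big|\log|g|\big|\big)\,|u|^2<\infty .
\]
\end{lem}

\begin{proof}
Pull the integral back to the manifold $\widetilde V$. There $\rho^*u$ is holomorphic, $\log|\rho^*g|$ is locally integrable, and $\rho^{-1}(K)$ is compact.
\end{proof}

\subsection{The adjunction map}

Since $V$ is reduced, $\Sing V=\{f=0,\ df=0\}$. If $f$ is multiplied by a unit, so are both sides of \eqref{eq:psi}. Hence $\Psi$ is globally defined.
In coordinates $(z,w)\in\C^{n-1}\times\C$, with $dz=dz_1\wedge\dots\wedge dz_{n-1}$ and $f_w=\partial f/\partial w$, we have $df\wedge dz=f_w\,dw\wedge dz$. Thus
\begin{equation}\label{eq:res}
\Psi\Big(\frac hf\,dw\wedge dz\Big)=\frac{h}{f_w}\,dz\qquad\text{on }V\cap\{f_w\neq0\}.
\end{equation}
By \eqref{eq:psi}, $\Psi(\eta)=0$ if and only if the holomorphic form $f\eta$ vanishes at all points of $V^*$, that is, is divisible by $f$. Therefore
\begin{equation}\label{eq:ker}
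\ker\Psi=\K_M .
\end{equation}

\subsection{The multiplier ideal sheaf}\label{ssec:weight}

For a plurisubharmonic function $\varphi$, let $\J(\varphi)$ be the sheaf of holomorphic germs $h$ such that $|h|^2e^{-2\varphi}$ is locally integrable.
As in \cite{RSW}, a multiplier ideal sheaf is an ideal sheaf that is locally of this form.

Fix $N\geq2$, and define $\varphi$ by \eqref{eq:weight}, where $|df|^2=\sum_i|\partial f/\partial x_i|^2$ in local coordinates $x$.
It is plurisubharmonic because $\log|f|$ and $N\log|df|$ are. A change of coordinates alters $|df|$ by a factor that is locally bounded above and below.
If $g$ is a unit, then locally $|d(gf)|^N\lesssim|df|^N+|f|$, and the same holds with $f$ and $gf$ interchanged.
So other choices of $x$ and $f$ change $\varphi$ by a locally bounded function. The sheaves $\J(\varphi)$ therefore glue to a multiplier ideal sheaf on $M$,
and we \emph{define} $\J(V)$ to be this sheaf.

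Since $|f|\leq e^{\varphi}$, we have $f\in\J(V)$, so $\K_M$ is contained in $\A=\K_M\otimes\OO(V)\otimes\J(V)$.
Since $\varphi$ is locally bounded outside $\Sing V$, the zero set of $\J(V)$ lies in $\Sing V$.

\section{The adjunction formula}\label{sec:adj}

We work near a point of $V$, which we take as the origin of coordinates $x=(x_1,\dots,x_n)$. After a generic linear change of coordinates,
$f$ does not vanish identically on any coordinate axis. Weierstrass preparation then applies in each variable.

\subsection{Restriction to the hypersurface}

\begin{prop}\label{prop:res}
If $\eta\in\A_0$, then $\Psi(\eta)\in\K_{V,0}$.
\end{prop}

\begin{proof}
Write $\eta=(h/f)\,dx_1\wedge\dots\wedge dx_n$. Choose a ball $\Omega$ about $0$ such that $f$ and $h$ are holomorphic near $\overline\Omega$ and
$\int_\Omega|h|^2e^{-2\varphi}d\lambda<\infty$. By Weierstrass preparation there are a neighborhood $P\Subset\Omega$ of $0$ and a number $m$
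such that each line parallel to a coordinate axis meets $V\cap P$ in at most $m$ points.

The set $V^*\cap P$ is the union of the $n$ sets $V_i$ on which $|\partial f/\partial x_i|=\max_k|\partial f/\partial x_k|$.
By symmetry it suffices to show that $\Psi(\eta)$ is square-integrable on $V_n$. Write $x=(z,w)$ with $w=x_n$.

Let $a=(z,w_0)\in V_n$ and $\delta=|f_w(a)|$, so that $0<|df(a)|\leq\sqrt n\,\delta$. For a small constant $c>0$ independent of $a$, the disc
$T=\{(z,w):|w-w_0|<c\delta\}$ lies in $\Omega$. Since $f(a)=0$, Taylor's formula gives $|df|\lesssim\delta$ and $|f|\lesssim\delta^2$ on $T$.
As $N\geq2$ and $\delta$ is bounded, it follows that $e^{\varphi}\lesssim\delta^2$ on $T$. The mean value inequality now yields
\[
\Big|\frac{h(a)}{f_w(a)}\Big|^2\lesssim\frac1{\delta^4}\int_T|h|^2\,d\lambda(w)
\lesssim\int_{\{w:\,(z,w)\in\Omega\}}|h|^2e^{-2\varphi}\,d\lambda(w).
\]
Sum over the at most $m$ points $a\in V_n$ above $z$, and integrate in $z$. By \eqref{eq:res},
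\[
\int_{V_n}|\Psi(\eta)|^2\lesssim\int_\Omega|h|^2e^{-2\varphi}\,d\lambda<\infty .\qedhere
\]
\end{proof}

\subsection{Extension from the hypersurface}

\begin{prop}\label{prop:ext}
If $u\in\K_{V,0}$, then $u=\Psi(\eta)$ for some $\eta\in\A_0$.
\end{prop}

\begin{proof}
Neither $\Psi$ nor $\A$ depends on the choice of $f$, so we may take $f(z,w)$ to be a Weierstrass polynomial in $w$.
Choose a polydisc $D\times B\subset\C^{n-1}\times\C$ about $0$ such that $f$ and $u$ are defined near its closure and all roots of $f(z,\cdot)$ lie in $B$ for $z\in D$.
Since $f$ has no multiple factor, the zero set $S\subset D$ of its discriminant is nowhere dense.
Locally on $D\setminus S$ the roots are distinct holomorphic functions $w_j(z)$, and $u=u_j(z)\,dz$ on the sheet $w=w_j(z)$.
Let $V^\circ$ be the part of $V\cap(D\times B)$ above $D\setminus S$. It is dense in $V\cap(D\times B)$ by continuity of the roots, and $f_w\neq0$ on it. Put
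\begin{equation}\label{eq:lagrange}
h(z,w)=\sum_ju_j(z)\,q_j(z,w),\qquad q_j(z,w)=\prod_{k\neq j}\big(w-w_k(z)\big).
\end{equation}
The sum does not depend on the numbering of the roots, so $h$ is holomorphic on $(D\setminus S)\times B$.
On the $j$th sheet, $q_j=f_w$ and the other $q_k$ vanish. By \eqref{eq:res}, the form $\eta=(h/f)\,dw\wedge dz$ therefore satisfies $\Psi(\eta)=u$ on $V^\circ$.

To estimate $h$, put $\delta_j=|f_w(z,w_j(z))|$. As $f_w$ is Lipschitz, $\delta_j\lesssim|df(z,w)|+|w-w_j|$, and hence $\delta_j^N\lesssim|df(z,w)|^N+|w-w_j|$.
Since $q_j$ is bounded and $(w-w_j)q_j=f$, we get
\[
|q_j|\,\big(|w-w_j|+\delta_j^N\big)\lesssim|f|+|df|^N=e^{\varphi}\qquad\text{on }(D\setminus S)\times B.
\]
Consequently, for $z\in D\setminus S$,
\[
\int_B|h|^2e^{-2\varphi}\,d\lambda(w)\lesssim\sum_j|u_j|^2\int_B\frac{d\lambda(w)}{\big(|w-w_j|+\delta_j^N\big)^2}
\lesssim\sum_j|u_j|^2\big(1+|\log\delta_j|\big),
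\]
where the last step uses polar coordinates about $w_j$. Integration in $z$ gives
\begin{equation}\label{eq:est}
\int_{(D\setminus S)\times B}|h|^2e^{-2\varphi}\,d\lambda\lesssim\int_{V^\circ}\big(1+\big|\log|f_w|\big|\big)\,|u|^2 .
\end{equation}
The projection $V\cap(D\times B)\to D$ is proper. So after shrinking $D$, the right-hand side is finite by Lemma~\ref{lem:log}.
As $\varphi$ is bounded above, $h$ is then square-integrable, and it extends holomorphically to $D\times B$ by Riemann's theorem.
By \eqref{eq:est} we have $h\in\J(\varphi)_0$, that is, $\eta\in\A_0$. Finally, $\Psi(\eta)=u$ on all of $V^*\cap(D\times B)$ by density of $V^\circ$.
\end{proof}

\subsection{The exact sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{ssec:weight}, $\J(V)$ is a multiplier ideal sheaf with zero set in $\Sing V$, and $\K_M\subset\A$.
The map $\Psi$ sends $\A$ into $\iota_*\K_V$ by Proposition~\ref{prop:res} and onto it by Proposition~\ref{prop:ext}.
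Its kernel is $\K_M$ by \eqref{eq:ker}. Thus \eqref{eq:seq} is exact.

Let $\mathcal I$ be any ideal sheaf for which \eqref{eq:seq} is exact. Then $\K_M\otimes\OO(V)\otimes\mathcal I$ contains $\ker\Psi$ and has image $\iota_*\K_V$, so
\begin{equation}\label{eq:char}
\K_M\otimes\OO(V)\otimes\mathcal I=\big\{\eta\in\K_M\otimes\OO(V):\Psi(\eta)\in\iota_*\K_V\big\}.
\end{equation}
Since $\K_M\otimes\OO(V)$ is invertible, this determines $\mathcal I$. In particular, $\J(V)$ does not depend on $N$.
\end{proof}

\subsection{Comparison with the dualizing sheaf}

\begin{proof}[Proof of Corollary~\ref{cor:gro}]
For a hypersurface, $\iota_*\omega_V=(\K_M\otimes\OO(V))/\K_M$. By \eqref{eq:ker}, $\Psi$ identifies $\omega_V$ with a sheaf of forms on $V^*$, locally generated by
$u_0=\Psi(dx_1\wedge\dots\wedge dx_n/f)$. Then \eqref{eq:seq} says that $\K_V=\J(V)\cdot\omega_V$. We have $\K_V=\omega_V$ if and only if $u_0\in\K_V$, and by \eqref{eq:char}
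this means $1\in\J(V)$. Taking $N=2$ gives the integrability criterion. By definition, a normal hypersurface has at worst canonical singularities if and only if the local generator $u_0$
pulls back to a holomorphic form on a resolution, which is again the condition $u_0\in\K_V$.
\end{proof}

\section{Invariance of the extension problem}\label{sec:inv}

Let $\pi\colon(V',M')\to(V,M)$ be an embedded resolution. Thus $M'$ is a manifold, $\pi$ is a proper modification that is biholomorphic outside
$E=\pi^{-1}(\Sing V)$, and the strict transform $V'$ is smooth. Note that $\pi^{-1}(V)=V'\cup E$, and that $\Psi'\circ\pi^*=\pi^*\circ\Psi$ on $V'\setminus E$.

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
Let $\eta=(h/f)\,dx_1\wedge\dots\wedge dx_n$ be a local section of $\A$, and let $p\in E\setminus V'$ lie above its domain. Near $p$, each function
$\pi^*(\partial f/\partial x_i)$ vanishes on the zero set of $\pi^*f$. By the Nullstellensatz, $e^{\varphi}\circ\pi\lesssim|\pi^*f|$ near $p$ if $N$ is large enough.
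Since $h\in\J(\varphi)$ for this $N$, the form $\pi^*\eta$ is square-integrable near $p$, and hence holomorphic there.
So $\pi^*\eta$ is a section of $\A'$ outside $V'\cap E$. It extends across this set, which has codimension at least two in $M'$.

Conversely, a section $\eta'$ of $\A'$ over $\pi^{-1}(U)$ defines a section $\eta$ of $\K_M\otimes\OO(V)$ over $U\setminus\Sing V$. It extends to $U$, since $\Sing V$ has
codimension at least two in $M$. The form $\pi^*\Psi(\eta)=\Psi'(\eta')$ is holomorphic on $V'$, so $\Psi(\eta)$ is a section of $\K_V$.
By \eqref{eq:char}, $\eta$ is a section of $\A$. This proves that $\A\cong\pi_*\A'$.

For the diagram we use Takegoshi's theorem \cite{T}: if $\sigma\colon Y\to X$ is a resolution of singularities of a reduced complex space of pure dimension, then
$R^q\sigma_*\K_Y=0$ for $q>0$. We apply it to $M'\to M$ and to $V'\to V$. The smooth adjunction sequence
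$0\to\K_{M'}\to\A'\to\iota_*\K_{V'}\to0$ then shows that $R^q\pi_*\A'=0$ for $q>0$. These statements are local on $M$, so they remain true after tensoring with $\pi^*F$.
By the Leray spectral sequence both vertical maps are isomorphisms, and the diagram commutes by naturality.
\end{proof}

\section{Examples}\label{sec:ex}

We take $N=2$ unless stated otherwise. The last two examples are computed in \cite[Section~5]{RSW} by blowing up.

\begin{example}
For the node $f=w^2-z^2$ in $\C^2$ we have $e^{\varphi}\sim|z|^2+|w|^2$, so $\J(V)=(z,w)$. A section of $\K_V$ is a pair of holomorphic forms $u_\pm(z)\,dz$
on the lines $w=\pm z$, and \eqref{eq:lagrange} reads $h=u_+\cdot(w+z)+u_-\cdot(w-z)$.
For an exponent $0<N<2$ we would get $e^{\varphi}\sim(|z|+|w|)^N$ and $\J(\varphi)=\OO_{\C^2}$. So the condition $N\geq2$ in Theorem~\ref{thm:main} cannot be weakened.
\end{example}

\begin{example}
The cusp $f=w^2-z^3$ is resolved by $(z,w)=(t^2,t^3)$, and $\K_{V,0}$ is generated by $dt=dz/(2t)$ and $t\,dt=dz/2$.
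The two sheets correspond to $\pm t$, so \eqref{eq:lagrange} gives
\[
h=\frac{w+t^3}{2t}-\frac{w-t^3}{2t}=z\qquad\text{and}\qquad h=\frac{w+t^3}{2}+\frac{w-t^3}{2}=w,
\]
respectively. Hence $\J(V)=(z,w)$. The weight satisfies $e^{\varphi}\sim|z|^3+|w|^2$ near the origin.
\end{example}

\begin{example}
For the cone $f=x_3^2-x_1x_2$ in $\C^3$ we have $e^{\varphi}\sim|x|^2$. Since $|x|^{-4}$ is locally integrable in $\C^3$, we get $\J(V)=\OO_{\C^3}$.
By Corollary~\ref{cor:gro}, the singularity is canonical.
\end{example}

\end{document}
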